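\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{{\mathbb E}}
\newcommand{\one}{{\mathbf 1}}

\title[Central values of quadratic twists]{A short proof of the conditional lower bound in the Keating--Snaith conjecture for quadratic twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Radziwi{\l}{\l} and Soundararajan proved on GRH that the central values of the quadratic twists of an elliptic curve satisfy the lower bound in the Keating--Snaith conjecture, up to a factor $\frac 14$. We give a short proof. One inequality for one sum over zeros forces the logarithm of the central value to be close to a short sum over primes, with no exceptions. To see how often this inequality holds we use Poisson summation, evaluating only the Gauss sum to a prime modulus.
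\end{abstract}

\maketitle

\section{Introduction}

\noindent By a theorem of Selberg \cite{Se}, the size of the zeta function on the critical line follows a log-normal law. Keating and Snaith \cite{KeSn} predicted laws of the same kind for the central values in a family of $L$-functions. For the quadratic twists of an elliptic curve, Radziwi{\l}{\l} and Soundararajan \cite{RaSo1} proved unconditionally that large values are no more frequent than predicted. A bound in the other direction must in particular produce many non-zero values. On the Generalized Riemann Hypothesis (GRH) these are supplied by the $1$-level density of zeros, as in the work of Iwaniec, Luo, and Sarnak \cite{ILS} and of Heath-Brown \cite{HB}. In \cite{RaSo2}, Radziwi{\l}{\l} and Soundararajan showed that the non-zero values found in this way have the predicted size. The purpose of this note is to give a simpler proof of their theorem.

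Fix an elliptic curve $E/{\mathbb Q}$ of conductor $N$ and root number $\epsilon_E$, and write $L(s,E)=\sum_n a(n)n^{-s}$, normalized so that the central point is $\frac 12$. For a fundamental discriminant $d$ coprime to $2N$, put $\chi_d=(\frac{d}{\cdot})$ and $L(s,E_d)=\sum_n a(n)\chi_d(n)n^{-s}$. Then
$$
\Lambda(s,E_d)=\Big(\frac{\sqrt N|d|}{2\pi}\Big)^s\Gamma(s+\tfrac 12)L(s,E_d)
$$
is an entire function of order one, equal to $\epsilon_E\chi_d(-N)\Lambda(1-s,E_d)$. Let ${\mathcal E}$ be the set of such $d$ with $\epsilon_E\chi_d(-N)=1$. Given real numbers $\alpha<\beta$, let ${\mathcal N}(X;\alpha,\beta)$ count the $d\in{\mathcal E}$ with $X<|d|\le 2X$ for which $L(\frac 12,E_d)>0$ and
\begin{equation}\label{1.1}
\frac{\log L(\frac 12,E_d)+\frac 12\log\log|d|}{\sqrt{\log\log|d|}}\in(\alpha,\beta).
\end{equation}

\begin{theorem}\label{thm}
Suppose that $L(s,E\times\chi)$ satisfies GRH for every real Dirichlet character $\chi$. If $\alpha<\beta$ are fixed and $X\to\infty$, then
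$$
{\mathcal N}(X;\alpha,\beta)\ge |\{d\in{\mathcal E}:\ X\le|d|\le 2X\}|\,\Big(\frac 14\frac{1}{\sqrt{2\pi}}\int_\alpha^\beta e^{-t^2/2}dt+o(1)\Big).
$$
\end{theorem}

The Keating--Snaith conjecture asserts equality, with $1$ in place of $\frac 14$. In \cite{RaSo2} the theorem is proved assuming GRH for the twists by all Dirichlet characters, with a remark that further work would reduce the hypothesis to quadratic twists. Our argument meets only real characters, although their conductors need not be coprime to $2N$.

From \cite{RaSo2} we keep the idea of computing the moments of a short sum over primes with and without a non-negative weight that detects low zeros. As in \cite{HB, RaSo2}, we handle primes almost as large as $X^2$ by Poisson summation followed by GRH. The two technical parts of \cite{RaSo2} are replaced as follows.

The first is the passage from primes to the central value. In \cite{RaSo2} this uses an identity of Selberg's type, an analysis of the contribution of each zero according to its height, and a further application of the $1$-level density to discard the twists with too many moderately low zeros. None of these is needed here. The explicit formula for the Fej\'er kernel involves a sum $D(u)$ over prime powers up to $e^u$, and we observe that whenever the central value is non-zero,
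$$
\log L(\tfrac 12,E_d)=2\int_0^\infty D(u)\frac{du}{u^3}.
$$
We build our weight from a strictly positive kernel, so that the inequality which excludes a central zero also bounds the tail of this integral. The kernel is an average of dilates of Fej\'er's. Such an average occurs in the discarding step of \cite{RaSo2}; putting it into the weight is what makes that step unnecessary.

The second is the $1$-level density twisted by $\chi_d(\ell)$. In \cite{RaSo2} this is evaluated in three cases, according to the shape of $\ell$, using formulae for Gauss sums to composite moduli. We do not evaluate it. We only need the large primes to be uncorrelated with $\chi_d(\ell)$. For this, the twist, the root number condition and each term of the square-free sieve are absorbed into one periodic function, whose Fourier coefficients are bounded trivially.

The method of \cite{RaSo2} has been extended to central derivatives by Wong \cite{Wo}, and to modular forms and to an axiomatic class of families by Lesesvre and Suriajaya \cite{LS1, LS2}. Our derivation of the explicit formula by Laplace transforms follows Suzuki's treatment of $\zeta(s)$ in \cite[Theorem 1.1]{Su}, and the integral above is a smoothed relative of the partial Euler products studied by Goldfeld \cite{Go} and Conrad \cite{Co}. Finally, a recent preprint \cite{OA} announces a proof of Goldfeld's density conjecture for these twists. Non-vanishing by itself does not give \eqref{1.1}, and we make no use of that work.

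\section{Notation and the three main propositions}

Throughout, the hypothesis of Theorem \ref{thm} is in force, $X$ is large, and $x=X^{1/\log\log\log X}$. The letter $p$ always denotes a prime not dividing $2N$. We write $t_+=\max(t,0)$ and $e(t)=e^{2\pi it}$.

We use two standard estimates for the coefficients $a(p)$, besides Hasse's bound $|a(p)|\le 2$. Rankin--Selberg theory (see \cite[Chapter 5]{IK}) gives
\begin{equation}\label{2.1}
\sum_{p\le t}\frac{a(p)^2\log p}{p}=\log t+O(1)\qquad(t\ge 1).
\end{equation}
For any real character $\chi\bmod q$, principal or not, GRH gives
\begin{equation}\label{2.2}
\sum_{p\le t}a(p)\chi(p)\log p\ll\sqrt t\,(\log qt)^2\qquad(t\ge 2).
\end{equation}
This is \cite[Theorem 5.15]{IK} for the twist of $E$ by the primitive character inducing $\chi$, whose $L$-function is entire and has conductor at most $Nq^2$.

Fix $0<\delta<\frac 1{10}$, and let $J=[2-2\delta,2-\delta]$. Let $F(t)=\big(\frac{\sin(t/2)}{t/2}\big)^2$ be the Fej\'er kernel, with $F(0)=1$, and put
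$$
h(t)=\frac 1\delta\int_JF(vt)\,dv,\qquad g(t)=\frac 1\delta\int_J\frac{(v-t)_+}{v^2}\,dv,\qquad c_\delta=\frac 14+\frac 1\delta\int_J\frac{dv}{v}.
$$
For $t\ge 0$ the function $g$ is non-increasing, lies in $[0,1]$, and vanishes beyond $2-\delta$. Note that $c_\delta\to\frac 34$ as $\delta\to 0$.

If $d\in{\mathcal E}$ then $\Lambda(\frac 12+z,E_d)$ is even in $z$. Its zeros therefore form pairs $z=\pm i\gamma_j$ with $\gamma_j\ge 0$, a central zero of order $2r$ being counted as $r$ pairs. Our weight is
$$
W(d)=\sum_jh(\gamma_j\log X)\ge 0.
$$
We also need a short and a long sum over primes:
\begin{align*}
{\mathcal P}(d)&=\sum_{p\le x}\frac{a(p)}{\sqrt p}\chi_d(p)\Big(1-\frac{\log p}{\log x}\Big)^2,\\
{\mathcal Q}(d)&=\frac{1}{\log X}\sum_p\frac{a(p)\log p}{\sqrt p}\chi_d(p)\,g\Big(\frac{\log p}{\log X}\Big).
\end{align*}
The first proposition concerns an individual twist.

\begin{proposition}\label{prop1}
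Uniformly for $d\in{\mathcal E}$ with $X\le|d|\le 2X$,
\begin{equation}\label{2.3}
W(d)=c_\delta-{\mathcal Q}(d)+o(1).
\end{equation}
If moreover $W(d)\le 1-\delta$, then $L(\frac 12,E_d)>0$ and
\begin{equation}\label{2.4}
\log L(\tfrac 12,E_d)={\mathcal P}(d)-\tfrac 12\log\log X+O\big((\log\log\log X)^2\big).
\end{equation}
\end{proposition}

We average over one sign of $d$ at a time. Fix $\kappa=\pm 1$, and let ${\mathcal A}$ be the set of integers $n\equiv 1\bmod 4$ with Kronecker symbol $(\frac nN)=\kappa\epsilon_E$. This is a union of reduced residue classes modulo $8N$, and the elements of ${\mathcal E}$ of sign $\kappa$ are the square-free elements of ${\mathcal A}$ of that sign. We ignore $\kappa$ if ${\mathcal A}$ is empty; otherwise these elements have a positive density.

Fix a smooth function $0\le\Phi\le 1$, compactly supported in $\{t:1<\kappa t<2\}$, with integral $1-\delta$. Then
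\begin{equation}\label{2.5}
\sum_{d\in{\mathcal E}}\Phi(d/X)\sim(1-\delta)\,|\{d\in{\mathcal E}:\ X\le\kappa d\le 2X\}|.
\end{equation}
Put ${\widehat\Phi}(\xi)=\int\Phi(t)e(-\xi t)\,dt$, and
$$
\E[f]=\sum_{d\in{\mathcal E}}f(d)\Phi(d/X)\Big/\sum_{d\in{\mathcal E}}\Phi(d/X).
$$
Implied constants may depend on $E$, $\delta$ and $\Phi$, and on $k$ and $\epsilon>0$ where these occur. The second proposition records the usual orthogonality relation, and shows that small primes do not correlate with large ones.

\begin{proposition}\label{prop2}
Let $\ell\le\sqrt X$ be a product of primes $p\le x$, with repetitions and $\ell=1$ allowed. Then
\begin{equation}\label{2.6}
\E[\chi_d(\ell)]=\one_{\ell=\square}\prod_{p|\ell}\frac{p}{p+1}+O(\ell X^{-\frac 12}),
\end{equation}
and for $x\le y\le X^2$,
\begin{equation}\label{2.7}
\E\Big[\chi_d(\ell)\sum_{x<p\le y}\frac{a(p)\log p}{\sqrt p}\chi_d(p)\Big]\ll\ell^{\frac 12}y^{\frac 14}X^{-\frac 12+\epsilon}.
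\end{equation}
\end{proposition}

From these two results we obtain the moments of ${\mathcal P}$, with and without the weight.

\begin{proposition}\label{prop3}
Put $Y(d)={\mathcal P}(d)/\sqrt{\log\log X}$, and let $M_k$ be the $k$-th moment of a standard Gaussian. For each fixed integer $k\ge 0$,
$$
\E[Y^k]=M_k+o(1),\qquad\E[Y^kW]=c_\delta M_k+o(1).
$$
\end{proposition}

\section{Deducing the theorem from the propositions}

Take $\delta<(\beta-\alpha)/2$, let $I=(\alpha+\delta,\beta-\delta)$, and let $G(I)$ be the standard Gaussian measure of $I$. Since $W\ge 0$, both $\E[\,\cdot\,]$ and $\E[\,\cdot\,W]/\E[W]$ are averages with respect to probability measures. Under either one, the moments of $Y$ tend to the Gaussian moments by Proposition \ref{prop3}, so $Y$ tends in distribution to a standard Gaussian (see \cite[Theorem 30.2]{Bi}). Hence
\begin{equation}\label{3.1}
\E\big[\one_{Y\in I}\one_{W\le 1-\delta}\big]\ge\E\Big[\one_{Y\in I}\Big(1-\frac{W}{1-\delta}\Big)\Big]=\Big(1-\frac{c_\delta}{1-\delta}\Big)G(I)+o(1).
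\end{equation}
For every $d$ contributing to the left side, Proposition \ref{prop1} shows that the quotient in \eqref{1.1} is $Y(d)+o(1)$, and so lies in $(\alpha,\beta)$ once $X$ is large. Multiplying \eqref{3.1} by \eqref{2.5}, recalling that $\Phi\le 1$, and summing over $\kappa$, we find
$$
\liminf_{X\to\infty}\frac{{\mathcal N}(X;\alpha,\beta)}{|\{d\in{\mathcal E}:\ X\le|d|\le 2X\}|}\ge(1-\delta-c_\delta)\,G(I).
$$
The theorem follows on letting $\delta\to 0$.

\section{Proof of Proposition \ref{prop1}}

Write $-\frac{L'}{L}(s,E_d)=\sum_n\Lambda_E(n)\chi_d(n)n^{-s}$. By the Euler product, $|\Lambda_E(n)|\le 2\Lambda(n)$, $\Lambda_E(p)=a(p)\log p$, and $\Lambda_E(p^2)=(a(p)^2-2)\log p$. For $u\ge 0$ put
$$
D(u)=\sum_n\frac{\Lambda_E(n)\chi_d(n)}{\sqrt n}(u-\log n)_+,
$$
which vanishes for $u\le\frac 12$. The first part of the next lemma is the classical explicit formula for the Fej\'er kernel.

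\begin{lemma}\label{lem1}
For $d\in{\mathcal E}$ and $u\ge 0$,
\begin{equation}\label{4.1}
D(u)=u\Big(\log\frac{\sqrt N|d|}{2\pi}+\Gamma'(1)\Big)+\sum_{m\ge 1}\frac{1-e^{-mu}}{m^2}-\sum_ju^2F(\gamma_ju).
\end{equation}
If no $\gamma_j$ is zero, then $L(\frac 12,E_d)>0$ and
\begin{equation}\label{4.2}
\log L(\tfrac 12,E_d)=2\int_{1/2}^\infty D(u)\frac{du}{u^3}.
\end{equation}
\end{lemma}

\begin{proof}
The Hadamard products of $1/\Gamma(1+z)$ and of the even function $\Lambda(\frac 12+z,E_d)$ show that for $z>0$
$$
-\frac{L'}{L}(\tfrac 12+z,E_d)=\log\frac{\sqrt N|d|}{2\pi}+\Gamma'(1)+\sum_{m\ge 1}\frac{z}{m(m+z)}-\sum_j\frac{2z}{z^2+\gamma_j^2}.
$$
The transform $f\mapsto z^2\int_0^\infty f(u)e^{-zu}du$ acts as follows, for $t\ge 0$ and real $\gamma$:
$$
(u-t)_+\mapsto e^{-zt},\qquad\frac{1-e^{-mu}}{m^2}\mapsto\frac{z}{m(m+z)},\qquad u^2F(\gamma u)\mapsto\frac{2z}{z^2+\gamma^2}.
$$
Integrating term by term, we see that the right side of \eqref{4.1} has transform $-\frac{L'}{L}(\frac 12+z,E_d)$ for all $z>0$. The left side has the same transform for $z>\frac 12$, where the Dirichlet series converges absolutely. Both sides are continuous in $u$, so \eqref{4.1} follows from the uniqueness of Laplace transforms. Consequently
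\begin{equation}\label{4.3}
-\frac{L'}{L}(\tfrac 12+z,E_d)=z^2\int_{1/2}^\infty D(u)e^{-zu}du\qquad\text{for all }z>0.
\end{equation}

Suppose that no $\gamma_j$ is zero. Then $L(\sigma,E_d)$ is real and non-zero for $\sigma\ge\frac 12$, and tends to $1$ as $\sigma\to\infty$, so it is positive there. Since $u^2F(\gamma u)\le 4/\gamma^2$, formula \eqref{4.1} gives
\begin{equation}\label{4.4}
D(u)\ll u\log(2|d|)+\sum_j\gamma_j^{-2}\qquad(u\ge\tfrac 12),
\end{equation}
and the last sum converges because $\Lambda(s,E_d)$ has order one. We may thus integrate \eqref{4.3} over $0<z<\infty$ and interchange the integrals. As $\int_0^\infty z^2e^{-zu}dz=2/u^3$, this gives \eqref{4.2}.
\end{proof}

Now let $X\le|d|\le 2X$ and $u\ge\frac 12$. The cubes and higher powers of primes, and the powers of primes dividing $2N$, contribute $O(u)$ to $D(u)$. By \eqref{2.1} and Mertens' estimate, the squares $p^2$ contribute
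$$
\int_0^u\sum_{\substack{p\le e^{t/2}\\ p\nmid d}}\frac{(a(p)^2-2)\log p}{p}\,dt=-\frac{u^2}{4}+O\Big(u+u\sum_{\substack{p\le e^u\\ p|d}}\frac{\log p}{p}\Big).
$$
The last sum is $O(u)$. It is also $O(\log\log X)$, since its terms with $p>\log X$ total at most $\log|d|/\log X$. Therefore
\begin{equation}\label{4.5}
D(u)=\sum_p\frac{a(p)\log p}{\sqrt p}\chi_d(p)(u-\log p)_+-\frac{u^2}{4}+O\big(u\min(u,\log\log X)\big).
\end{equation}
Comparing this with \eqref{4.1} at $u=v\log X$, where $v\in J$, we obtain
$$
\sum_jF(v\gamma_j\log X)=\frac 14+\frac 1v-\frac{1}{v^2\log X}\sum_p\frac{a(p)\log p}{\sqrt p}\chi_d(p)\Big(v-\frac{\log p}{\log X}\Big)_++o(1).
$$
Averaging over $v\in J$ proves \eqref{2.3}.

To prove \eqref{2.4}, note that the function
$$
t^2h(t)=\frac 2\delta\int_J\frac{1-\cos vt}{v^2}\,dv
$$
is continuous and strictly positive for $t>0$, and has a positive limit as $t\to\infty$ by the Riemann--Lebesgue lemma. Since $h$ is continuous and $h(0)=1$, the numbers $t\ge 0$ with $h(t)\le 1-\delta$ are bounded away from zero. For all such $t$, therefore, $t^{-2}\ll h(t)$.

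If $W(d)\le 1-\delta$, this applies to every $t=\gamma_j\log X$. Thus no $\gamma_j$ is zero, and
$$
\sum_j\gamma_j^{-2}\ll W(d)(\log X)^2\le(\log X)^2.
$$
By \eqref{4.4}, the range $u\ge\log x$ then contributes $\ll(\log X/\log x)^2=(\log\log\log X)^2$ to \eqref{4.2}. In the range $\frac 12\le u\le\log x$ we insert \eqref{4.5}. Since
$$
2\int_t^U(u-t)\frac{du}{u^3}=\frac 1t\Big(1-\frac tU\Big)^2\qquad(0<t\le U),
$$
the sum over $p$ gives exactly ${\mathcal P}(d)$. The term $-u^2/4$ gives $-\frac 12\log\log x+O(1)$, and the error term gives $O(\log\log\log X)$. As $\log\log x=\log\log X+O(\log\log\log X)$, we arrive at \eqref{2.4}.

\section{Proof of Proposition \ref{prop2}}

We begin with the estimate that allows primes nearly as large as $X^2$.

\begin{lemma}\label{lem2}
Let $q\le X^2$ be a positive multiple of $4$, and let $w:{\mathbb Z}\to{\mathbb C}$ have period $q$. Suppose that $w(ns^2)=w(n)$ whenever $(s,q)=1$, and put $\|w\|=\sum_{c\bmod q}|w(c)|$. Then for $x\le y\le X^2$,
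\begin{equation}\label{5.1}
\sum_{\substack{x<p\le y\\ p\nmid q}}\frac{a(p)\log p}{\sqrt p}\sum_{n\in{\mathbb Z}}w(n)\Big(\frac np\Big)\Phi\Big(\frac nX\Big)\ll\|w\|\sqrt y\,X^\epsilon.
\end{equation}
\end{lemma}

\begin{proof}
Write the residues modulo $pq$ as $pc+qc'$, with $c\bmod q$ and $c'\bmod p$. By Poisson summation, the sum over $n$ equals
$$
\frac{X}{pq}\sum_{m\in{\mathbb Z}}{\widehat\Phi}\Big(\frac{mX}{pq}\Big)\sum_{c\bmod q}w(pc)e\Big(\frac{mc}{q}\Big)\sum_{c'\bmod p}\Big(\frac{qc'}{p}\Big)e\Big(\frac{mc'}{p}\Big).
$$
By Gauss, the sum over $c'$ is $(\frac{mq}{p})\eta(p)\sqrt p$, where $\eta(b)$ is $1$ or $i$ according as $b\equiv 1$ or $3\bmod 4$. In particular the term $m=0$ vanishes. Putting
$$
K_m(b)=\eta(b)\sum_{c\bmod q}w(bc)e\Big(\frac{mc}{q}\Big),\qquad\Psi(\xi)=\xi\,{\widehat\Phi}(\xi),
$$
we may write the left side of \eqref{5.1} as
\begin{equation}\label{5.2}
\sum_{m\ne 0}\frac 1m\sum_{\substack{x<p\le y\\ p\nmid q}}a(p)(\log p)\Big(\frac{mq}{p}\Big)K_m(p)\,\Psi\Big(\frac{mX}{pq}\Big).
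\end{equation}

The function $K_m$ on $({\mathbb Z}/q{\mathbb Z})^\times$ is bounded by $\|w\|$, and is unchanged when its argument is multiplied by a square. It is therefore a linear combination of the real characters modulo $q$, of which there are $O(q^\epsilon)$, with coefficients bounded by $\|w\|$. Also, as $4|q$, the symbol $(\frac{mq}{\cdot})$ is a real character modulo $|m|q$. So \eqref{2.2} gives, for $x\le t\le y$,
$$
\sum_{\substack{x<p\le t\\ p\nmid q}}a(p)(\log p)\Big(\frac{mq}{p}\Big)K_m(p)\ll\|w\|\sqrt y\,X^\epsilon\log^2(|m|X).
$$
On this range of $t$, the quantity $mX/(tq)$ is monotone and has absolute value at least $|m|/X^3$. Since $\Psi$ is a Schwartz function, the size and the total variation of $\Psi(mX/(tq))$ are both $\ll(1+|m|/X^3)^{-1}$. By partial summation, \eqref{5.2} is
$$
\ll\|w\|\sqrt y\,X^\epsilon\sum_{m\ge 1}\frac{\log^2(mX)}{m(1+m/X^3)}\ll\|w\|\sqrt y\,X^\epsilon(\log X)^3,
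$$
which proves the lemma, since $\epsilon$ is arbitrary.
\end{proof}

We turn to the proposition. Put
$$
w_r(n)=\one_{n\in{\mathcal A}}\,\one_{r^2|n}\Big(\frac n\ell\Big),\qquad q_r=8N\ell r^2.
$$
Then $w_r$ has period $q_r$, satisfies $w_r(ns^2)=w_r(n)$ for $(s,q_r)=1$, and has $\|w_r\|\le 8N\ell$. It vanishes identically unless $(r,2N\ell)=1$. Detecting square-free $n$ by $\sum_{r^2|n}\mu(r)$, we have for any function $f$ on the integers
\begin{equation}\label{5.3}
\sum_{d\in{\mathcal E}}\chi_d(\ell)f(d)\Phi\Big(\frac dX\Big)=\sum_{\substack{r\le\sqrt{2X}\\ (r,2N\ell)=1}}\mu(r)\sum_{n\in{\mathbb Z}}w_r(n)f(n)\Phi\Big(\frac nX\Big).
\end{equation}

First take $f=1$. The sum of $\Phi(n/X)$ over a residue class modulo $q_r$ is $X{\widehat\Phi}(0)/q_r+O(1)$. So the inner sum in \eqref{5.3} is $X{\widehat\Phi}(0)$ times the mean of $w_r$, with an error $O(\ell)$. By the Chinese remainder theorem this mean is $\theta r^{-2}\one_{\ell=\square}\,\phi(\ell)/\ell$, where $\theta>0$ is the density of ${\mathcal A}$. Summing over $r$, we find that \eqref{5.3} equals
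$$
CX\,\one_{\ell=\square}\prod_{p|\ell}\frac{p}{p+1}+O(\ell\sqrt X),\qquad C=\theta\,{\widehat\Phi}(0)\prod_{p\nmid 2N}\Big(1-\frac{1}{p^2}\Big).
$$
Dividing by the case $\ell=1$ gives \eqref{2.6}.

Next take $f(n)=\sum_{x<p\le y}a(p)(\log p)p^{-1/2}(\frac np)$. We bound the inner sum in \eqref{5.3} in two ways. By \eqref{2.2} for the character $(\frac{4n}{\cdot})$ and partial summation, $f(n)\ll(\log X)^3$ for $0<|n|\le 2X$, so the inner sum is $\ll X^{1+\epsilon}/r^2$. On the other hand, a prime $p>x$ dividing $q_r$ must divide $r$, and then $w_r(n)(\frac np)=0$ for all $n$. Such primes may be omitted, and $q_r\le X^2$ for large $X$, so Lemma \ref{lem2} shows that the inner sum is $\ll\ell\sqrt y\,X^\epsilon$. Hence \eqref{5.3} is
$$
\ll X^\epsilon\sum_{r\ge 1}\min\Big(\frac{X}{r^2},\,\ell\sqrt y\Big)\ll\ell^{\frac 12}y^{\frac 14}X^{\frac 12+\epsilon},
$$
and \eqref{2.7} follows.

\section{Proof of Proposition \ref{prop3}}

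The first assertion is a familiar computation. Write ${\mathcal P}(d)=\sum_{p\le x}b_p\chi_d(p)$, so that $b_p^2=\frac{a(p)^2}{p}\big(1+O(\frac{\log p}{\log x})\big)$. By \eqref{2.1} and partial summation,
$$
V:=\sum_{p\le x}b_p^2\frac{p}{p+1}=\log\log x+O(1)\sim\log\log X.
$$
On expansion, ${\mathcal P}(d)^k$ becomes a sum of at most $x^k$ terms $\chi_d(\ell)$ with bounded coefficients and $\ell\le x^k=X^{o(1)}$. So \eqref{2.6} gives
$$
\E[{\mathcal P}^k]=\sum_{\substack{p_1,\ldots,p_k\le x\\ p_1\cdots p_k=\square}}b_{p_1}\cdots b_{p_k}\prod_{p|p_1\cdots p_k}\frac{p}{p+1}+o(1).
$$
For odd $k$ the sum is empty, and $M_k=0$. For even $k$, the tuples in which some prime occurs four or more times contribute $O(V^{k/2-2})$, because $\sum_pb_p^4\ll 1$. Every other tuple determines one of the $M_k$ pairings of $\{1,\ldots,k\}$, and for the same reason each pairing contributes $V^{k/2}+O(V^{k/2-2})$. Thus $\E[Y^k]=M_k+o(1)$.

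In particular $\E[|Y|^k]\ll 1$, so by \eqref{2.3} the second assertion amounts to $\E[Y^k{\mathcal Q}]=o(1)$. Write ${\mathcal Q}={\mathcal Q}_1+{\mathcal Q}_2$, where ${\mathcal Q}_1$ contains the primes $p\le x$ and ${\mathcal Q}_2$ the rest. By \eqref{2.6},
$$
\E[{\mathcal Q}_1^2]\ll\frac{1}{(\log X)^2}\sum_{p\le x}\frac{(\log p)^2}{p}+\frac{x^4}{\sqrt X}\ll\Big(\frac{\log x}{\log X}\Big)^2=o(1),
$$
and so $\E[Y^k{\mathcal Q}_1]=o(1)$ by the Cauchy--Schwarz inequality. Finally, $g$ is bounded and monotone, and vanishes beyond $2-\delta$. Partial summation and \eqref{2.7}, with $y\le X^{2-\delta}$, therefore give $\E[\chi_d(\ell){\mathcal Q}_2]\ll\ell^{1/2}X^{-\delta/5}$ for each $\ell$ in the expansion of ${\mathcal P}^k$. Summing over these terms, we obtain $\E[Y^k{\mathcal Q}_2]\ll x^{2k}X^{-\delta/5}=o(1)$. This proves the proposition, and with it the theorem.

\end{document}
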